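# A short proof of the Mäder–Waas stratification learning theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mäder and Waas proved that the singular stratum of a compact two-strata Łojasiewicz–Whitney space can be recovered from unlabelled noisy samples by inspecting their magnifications. Their proof uses Hironaka's integral curves, Thom's first isotopy lemma and auxiliary topologies on spaces of bundles. We give an elementary proof of about a page, under the same hypotheses. Its one geometric step is to differentiate the distance from a fixed point to the dilate $\zeta X$ with respect to $\zeta$. We also deduce their sampling theorem for persistent stratified homotopy types, and reprove their Lipschitz stability theorem with a smaller constant.

## 1. The theorem

Let $B$ be the closed unit ball of $\mathbb R^N$. Write $d(v,A)$ for the distance from a point to a set, and $d_H$ for the Hausdorff distance between arbitrary sets. Put
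$$d_*(A,A')=d_H(A\cap B,\;A'\cap B).$$
A *stratified sample* is a pair $(A,\Sigma)$ with $\Sigma\subset A\subset\mathbb R^N$. The *stratified Hausdorff distance* is
$$d\big((A,\Sigma),(A',\Sigma')\big)=\max\{d_H(A,A'),\,d_H(\Sigma,\Sigma')\}.$$

Throughout, $W=(X,S)$ is a Whitney stratified space with two strata. Thus $X\subset\mathbb R^N$ is locally closed, the singular stratum $S$ is closed in $X$, and the regular stratum $R=X\setminus S$ is dense in $X$. Both strata are smooth submanifolds, and Whitney's condition (b) holds. Let $q=\dim R$. For $x\in X$, let $T_x$ be the linear tangent space at $x$ of the stratum containing $x$.

The space is *Łojasiewicz–Whitney* [MW, Def. 4.18] if for each compact subset $K$ of a stratum there are $\alpha,r>0$ such that
$$d(x-y,\,T_x)\le |x-y|^{1+\alpha}\qquad(y\in K,\ x\in X,\ |x-y|\le r).\tag{Ł}$$
This is a restriction only along $S$. For compact $K\subset R$, the left side is $O(|x-y|^2)$ by Taylor's formula.

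The *tangent cone* of $X$ at $y\in X$ is the closed cone
$$C_y=\Big\{\lim_k t_k(x_k-y)\ :\ x_k\in X,\ t_k\to\infty\Big\}.$$
In [MW, Def. 4.8] one requires $t_k\ge 0$ and $x_k\to y$ instead of $t_k\to\infty$. The two requirements are equivalent for a nonzero limit, and both sets contain $0$. For $y\in R$ we have $C_y=T_y$, since $X$ is a manifold near $y$.

Let $\Phi$ be a $d_*$-continuous function from subsets of $\mathbb R^N$ to $[0,1]$ that equals $1$ on every $q$-dimensional linear subspace. By continuity, $\Phi(A)$ depends only on the closure of $A\cap B$. The space $W$ is *$\Phi$-stratified* if $\Phi(C_y)<1$ for all $y\in S$.

Given a sample $A\subset\mathbb R^N$, a magnification $\zeta>0$ and a threshold $u$, the estimated singular set is
$$\Sigma_{\zeta,u}(A)=\{a\in A:\ \Phi(\zeta(A-a))\le u\}.$$
The main theorem of [MW] is the following.

**Theorem 1** ([MW, Main Result B = Theorem 4.41]). *Let $W=(X,S)$ be compact, Łojasiewicz–Whitney and $\Phi$-stratified. There is $u_0\in(0,1)$ such that the following holds for every $u\in[u_0,1)$. If $A_n\subset\mathbb R^N$ are arbitrary sets, $\zeta_n\to\infty$, and $\zeta_n\,d_H(A_n,X)\to0$, then*
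$$\big(A_n,\ \Sigma_{\zeta_n,u}(A_n)\big)\longrightarrow (X,S)$$
*in the stratified Hausdorff distance.*

## 2. Previous work and what is new

The only proof of Theorem 1 that I know is that of Mäder and Waas [MW]; see also Mäder's thesis [M]. It has four stages.

1. It imports from Hironaka [H] the existence of radial integral curves on a stratified set, and a Hölder estimate for their secant directions (Propositions 3.42 and 3.44, Lemma 4.17).
2. It describes tangent cones by the initial velocities of these curves, and uses the curves to compare cones with magnified samples (Propositions 4.22 and 4.23).
3. It proves continuity of the cones along a stratum using Thom's first isotopy lemma (Proposition 4.24).
4. It introduces a space of bundle samples and auxiliary initial topologies, and proves convergence and continuity statements in those topologies (4.28–4.37).

Related results on cones along strata, under other regularity conditions, are due to Orro–Trotman [OT] and Trotman–Valette [TV]. These also rely on integrating stratified vector fields. The guarantees for singularity detection in [BWM] and [LON] concern different estimators.

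**What is new is the proof.** Lemma 2 below obtains uniform convergence to the tangent cone from one fact: a shortest segment to a manifold meets it orthogonally. Continuity of the cones and Theorem 1 then follow directly.

The proof, which is all of Section 3, uses no curves, flows, isotopies or bundles. It quotes nothing from [MW] or from stratification theory. Beyond calculus it needs two textbook facts:

- a Lipschitz function on an interval is differentiable almost everywhere and is the integral of its derivative;
- the nonempty compact subsets of $B$ form a compact space under $d_H$.

The ingredients have classical sources. The use of a power bound such as (Ł) to make an error integrable over scales is Hironaka's [H]. Differentiating a minimum at a minimizer is the envelope argument [D]. Comparing sets through their distance functions is standard in variational analysis [RW, Ch. 4].

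Sections 4 and 5 are not needed for Theorem 1. They give short proofs of its companions in [MW]: Lipschitz stability, the sampling theorem, and the fact that polynomially bounded definable Whitney spaces satisfy (Ł). The other parts of [MW, Main Result A], namely the Čech model and invariance under small thickenings, are neither used nor reproved.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $X$ be compact, and let (Ł) hold on $K$ with constants $\alpha,r$. Put $c=2^{1+\alpha}/\alpha$. Then for all $y\in K$, $v\in B$ and $\zeta\ge 2/r$,*
$$\big|\,d(v,\zeta(X-y))-d(v,C_y)\,\big|\le c\,\zeta^{-\alpha}.$$

*Proof.* Translate so that $y=0$, and for $t>0$ put
$$f(t)=d(v,tX)=\min_{x\in X}|v-tx|.$$
Since $X$ is bounded, $f$ is Lipschitz. Since $0\in X$, every minimizer $x$ satisfies $|v-tx|\le|v|\le1$, and hence $|x|\le 2/t$.

Let $t\ge2/r$ be a point where $f$ is differentiable. We claim that
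$$|f'(t)|\le (2/t)^{1+\alpha}.\tag{1}$$
If $f(t)=0$, then $f'(t)=0$ because $f\ge0$. Otherwise choose a minimizer $x$ and put $\nu=(v-tx)/|v-tx|$. The function $s\mapsto|v-sx|$ lies above $f$ and touches it at $s=t$. The two derivatives there must agree, so
$$f'(t)=-\langle\nu,x\rangle .$$
The point $x$ is a nearest point to $v/t$ in its own stratum, so $\nu\perp T_x$. By (Ł),
$$|\langle \nu,x\rangle|\le d(x,T_x)\le|x|^{1+\alpha}\le(2/t)^{1+\alpha}.$$
This proves (1). Integrating (1) shows that $\ell=\lim_{t\to\infty}f(t)$ exists and that $|f(\zeta)-\ell|\le c\,\zeta^{-\alpha}$.

It remains to see that $\ell=d(v,C_0)$. If $w=\lim t_kx_k\in C_0$, then $f(t_k)\le|v-t_kx_k|$ gives $\ell\le|v-w|$. Conversely, nearest points to $v$ in $kX$, for $k=1,2,\dots$, have norm at most $2$. A subsequence converges to some $w\in C_0$, and $|v-w|=\ell$. ∎

**Lemma 3.** *If $C$ is a closed cone and $E$ is any set containing $0$, then*
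$$d_*(E,C)\le 2\sup_{v\in B}|d(v,E)-d(v,C)|.$$

*Proof.* Let $\delta$ exceed the supremum. Both sets contain $0$, so $d_*(E,C)\le 1$, and we may assume $\delta<1$.

Let $e\in E\cap B$, and let $w$ be a nearest point to $e$ in $C$. Then $|e-w|<\delta$. Since $C$ is a cone, $w\perp e-w$, so $|w|\le|e|\le1$.

Conversely, let $w\in C\cap B$. Then $(1-\delta)w\in C\cap B$, so some $e\in E$ satisfies $|e-(1-\delta)w|<\delta$. This gives $|e|\le1$ and $|e-w|<2\delta$. ∎

**Proof of Theorem 1.** Let $K$ be a compact subset of a stratum, with constants $\alpha,r,c$ as above, and let $\zeta\ge2/r$. Suppose that
$$d_H(A,X)\le\varepsilon,\qquad a\in A,\qquad y\in K,\qquad|a-y|\le\varepsilon .$$
The sets $\zeta(A-a)$ and $\zeta(X-y)$ are within Hausdorff distance $2\zeta\varepsilon$, so their distance functions differ by at most $2\zeta\varepsilon$. Lemmas 2 and 3 give
$$d_*\big(\zeta(A-a),\,C_y\big)\le 2c\,\zeta^{-\alpha}+4\zeta\varepsilon.\tag{2}$$

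*Choice of the threshold.* Take $K=S$ and $y,y'\in S$. Use (2), with $A=X$ and $a=y'$, to compare $\zeta(X-y')$ with both $C_y$ and $C_{y'}$. This yields
$$d_*(C_y,C_{y'})\le 4c\,\zeta^{-\alpha}+4\zeta|y-y'|\qquad\text{for all }\zeta\ge 2/r.$$
Letting $y'\to y$ and then $\zeta\to\infty$ shows that $y\mapsto C_y$ is continuous on the compact set $S$. Therefore
$$m:=\max_{y\in S}\Phi(C_y)<1.$$
(If $S=\emptyset$, put $m=0$ and $d(\cdot,S)=\infty$.) Choose any $u_0\in(m,1)$, and let $u\in[u_0,1)$.

*Convergence.* Write $\Sigma_n=\Sigma_{\zeta_n,u}(A_n)$ and $\varepsilon_n=d_H(A_n,X)+\zeta_n^{-2}$, so that $\zeta_n\varepsilon_n\to0$. Fix $\gamma>0$. The set
$$K_\gamma=\{x\in X:\ d(x,S)\ge\gamma\}$$
is a compact subset of $R$.

The nonempty compact subsets of $B$ form a compact space, so $\Phi$ is uniformly continuous on sets containing $0$. Apply (2) with $K=S$ and with $K=K_\gamma$. For all large $n$ we obtain
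$$\big|\Phi(\zeta_n(A_n-a))-\Phi(C_y)\big|<\min\{u-m,\ 1-u\}$$
whenever $a\in A_n$, $y\in S\cup K_\gamma$ and $|a-y|\le\varepsilon_n$. Now $\Phi(C_y)\le m$ on $S$, while $\Phi(C_y)=\Phi(T_y)=1$ on $K_\gamma$. So for such a pair $(a,y)$,
$$y\in S\ \Rightarrow\ a\in\Sigma_n,\qquad\qquad y\in K_\gamma\ \Rightarrow\ a\notin\Sigma_n.$$

Every $y\in S$ is within $\varepsilon_n$ of some $a\in A_n$, and this $a$ lies in $\Sigma_n$. Every $a\in\Sigma_n$ is within $\varepsilon_n$ of some $y\in X$, and this $y$ lies outside $K_\gamma$. Hence
$$d_H(\Sigma_n,S)\le\gamma+\varepsilon_n$$
for all large $n$. Since $\gamma$ was arbitrary, $d_H(\Sigma_n,S)\to0$. Also $d_H(A_n,X)\to0$, and the theorem follows. ∎

## 4. Stability and the sampling theorem

In this section $S$ is compact and nonempty, and $\rho=d(\cdot,S)$.

### Definitions

For a stratified sample $\mathbb A=(A,\Sigma)$ and an interval $I$, put
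$$\mathbb A_I=\{a\in A:\ d(a,\Sigma)\in I\}.$$
For $0<s<t<1$, consider the diagram of inclusions
$$\mathbb A_{(-\infty,t]}\ \hookleftarrow\ \mathbb A_{[s,t]}\ \hookrightarrow\ \mathbb A_{[s,\infty]}.$$
The *persistent stratified homotopy type* $\mathcal P_{s,t}(\mathbb A)$ is represented by the family of entrywise $\lambda$-thickenings of this diagram, for $\lambda\ge0$. Its parameter-free version $\mathcal P(\mathbb A)$ is the same family with $s,t,\lambda$ all varying [MW, Defs. 3.18 and 3.20].

These families are compared by the interleaving distance $d_{\rm In}$. For $\mathcal P_{s,t}$, the shift by $\eta$ is $\lambda\mapsto\lambda+\eta$. For $\mathcal P$, it is $(s,t,\lambda)\mapsto(s-\eta,t+\eta,\lambda+\eta)$, with the one-point diagram used outside the parameter range. We need only one immediate property: if each of two families is contained entrywise in the $\eta$-shift of the other, the inclusions form an $\eta$-interleaving, so $d_{\rm In}\le\eta$.

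A *collar of width $w$* for $W$ is a homeomorphism
$$h:L\times(0,w)\to W_{(0,w)},\qquad L\text{ compact},\qquad \rho(h(l,\tau))=\tau.$$
Call it *$\kappa$-Lipschitz* if each curve $h(l,\cdot)$ is $\kappa$-Lipschitz. A compact space that is "cylindrically stratified" in the sense of [MW] has a collar of width $1$ by definition.

Finally, with the convention $\sup\emptyset=0$, put
$$\beta(\tau)=\sup\Big\{\frac{d(x-y,T_x)}{|x-y|}:\ y\in S,\ x\in X,\ 0<|x-y|\le\tau\Big\}.$$
Then $\beta(\tau)\to0$ as $\tau\to0$. For $x\in R$, this is condition (b) combined with compactness of $S$ and of the Grassmannians. For $x\in S$, it follows from smoothness.

### Results

**Theorem 4.**

1. *For every stratified sample $\mathbb A$, we have $d_{\rm In}(\mathcal P(\mathbb A),\mathcal P(W))\le2\,d(\mathbb A,W)$.*
2. *If $W$ has a collar of width $w$ and $0<s<t<\min\{w,1\}$, then $\mathcal P_{s,t}$ is continuous at $W$. If the collar is $\kappa$-Lipschitz, then for all $\mathbb A$ sufficiently close to $W$,*
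$$d_{\rm In}(\mathcal P_{s,t}(\mathbb A),\mathcal P_{s,t}(W))\le(2\kappa+1)\,d(\mathbb A,W).$$
3. *For every $\kappa>1$, the space $W$ has a $\kappa$-Lipschitz collar of some positive width.*

Parts 2 and 3 give [MW, Theorem 3.46], with $2\kappa+1$ in place of $2\kappa+2$. Part 2 uses the interval-shifting idea of [MW, Lemma 3.33]. Part 3 uses the normalized gradient flow of Morse theory [Mi, §3], on the single manifold $R$.

*Proof.* Let $d(\mathbb A,W)<\varepsilon$. By the triangle inequality,
$$a\in A,\ x\in X,\ |a-x|<\varepsilon\quad\Longrightarrow\quad|d(a,\Sigma)-\rho(x)|<2\varepsilon.\tag{3}$$
Let $I$ be one of the three intervals in the diagram. Form $I^+$ and $I^-$ by moving its finite endpoints outward and inward, respectively, by $2\varepsilon$.

*Part 1.* By (3), $\mathbb A_I$ lies in the $\varepsilon$-thickening of $W_{I^+}$, and $W_I$ lies in that of $\mathbb A_{I^+}$. This gives a $2\varepsilon$-interleaving.

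*Part 2.* Fix a compact interval $J\subset(0,w)$ containing $[s,t]$ in its interior, and put
$$\omega(\eta)=\sup\{|h(l,\tau)-h(l,\tau')|:\ l\in L,\ \tau,\tau'\in J,\ |\tau-\tau'|\le\eta\}.$$
By compactness, $\omega(\eta)\to0$ as $\eta\to0$. In the Lipschitz case, $\omega(\eta)\le\kappa\eta$.

Suppose $\varepsilon$ is so small that $[s-2\varepsilon,t+2\varepsilon]\subset J$ and $4\varepsilon<t-s$. Sliding along the collar moves any point of $W_{I^+}$ into $W_I$, and any point of $W_I$ into $W_{I^-}$, by a distance at most $\omega(2\varepsilon)$. By (3), each point of $\mathbb A_I$ is within $\varepsilon$ of $W_{I^+}$, and each point of $W_{I^-}$ is within $\varepsilon$ of $\mathbb A_I$. Therefore
$$d_H(\mathbb A_I,W_I)\le\varepsilon+\omega(2\varepsilon)$$
for all three intervals. The same bound holds for $d_{\rm In}$, and both claims follow.

*Part 3.* For small $w$, the set $W_{[0,w]}$ is compact. By the tubular neighbourhood theorem, we may also assume that $\rho$ is smooth on $\{0<\rho<w\}\subset\mathbb R^N$. Its gradient at $x$ is $(x-y)/|x-y|$, where $y$ is the nearest point of $S$.

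On the manifold $M=W_{(0,w)}\subset R$, the gradient $g$ of $\rho|_M$ is the projection of this unit vector to $T_x$. After shrinking $w$, we therefore have
$$|g|^2\ge1-\beta(w)^2\ge\kappa^{-2}.$$
The smooth vector field $g/|g|^2$ on $M$ has norm at most $\kappa$, and $\rho$ increases at unit rate along it. Since $\rho:M\to(0,w)$ is proper, each flow line passes through every level in $(0,w)$. Let $L=W_{\{w/2\}}$, and let $h(l,\tau)$ be the result of flowing from $l$ for time $\tau-w/2$. This is the required collar. ∎

Theorems 1 and 4 combine to give the sampling theorem.

**Corollary 5** ([MW, Corollary 4.42]). *In the setting of Theorem 1, put $\mathbb A_n=(A_n,\Sigma_{\zeta_n,u}(A_n))$. Then $\mathcal P(\mathbb A_n)\to\mathcal P(W)$. If $W$ is scaled to have a collar of width $1$, as in [MW], then also $\mathcal P_{s,t}(\mathbb A_n)\to\mathcal P_{s,t}(W)$ for all $0<s<t<1$.*

## 5. Definable spaces

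Theorem 1 applies to every $\Phi$-stratified compact semialgebraic or subanalytic Whitney space with two strata. This follows from the next statement, which is the compact two-strata case of [MW, Proposition 4.20].

**Proposition 6.** *If $W$ is compact and its strata are definable in a polynomially bounded o-minimal structure, then $W$ is Łojasiewicz–Whitney.*

*Proof.* It suffices to prove (Ł) for $K=S$. The function $\beta$ of Section 4 is definable and nondecreasing, and it tends to $0$ at $0$. If $\beta(r)=0$ for some $r>0$, we are done.

Otherwise, use the monotonicity theorem [vdD, Ch. 3]: a definable function of one variable is piecewise continuous, and on each piece it is constant or strictly monotone. It follows that $\beta$ is continuous and strictly increasing near $0$. Polynomial boundedness, applied to $z\mapsto1/\beta^{-1}(1/z)$, gives $k\ge1$ with $\beta^{-1}(\sigma)\ge\sigma^k$ for small $\sigma>0$. Taking $\sigma=\beta(\tau)$ yields $\beta(\tau)\le\tau^{1/k}$ for small $\tau$. This is (Ł) with $\alpha=1/k$. ∎
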